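\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lp}{\mathcal{L}^{+}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LR}{\mathrm{L}_{\mathbb{R}}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\tG}{\mathbf{G}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tP}{\mathbf{P}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\approx}
\newcommand{\sub}{\subseteq}
\newcommand{\abm}[1]{|#1|^{\M}}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\bscap}{\mathop{\textstyle\bigsqcap}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large A direct proof of strong completeness for a first-order\\
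temporal logic of real time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldblatt proved that the propositional temporal logic of the real line,
extended by the classical laws of quantification and identity, is strongly
complete for admissible models over the reals. His argument rests on the
completeness theorem for first-order temporal logic over the rationals. We give
a short self-contained proof that needs neither that theorem nor any
construction of a time flow in stages. The definable irreflexive points of the
canonical frame are placed on the line by a single weighted sum, and compactness
supplies all the other points.
\end{abstract}

\section{Introduction}

A logic is \emph{strongly complete} for a class of models when each of its
consistent sets of formulas can be satisfied in a model from the class. Bull
\cite{bull} found a finite axiomatisation of the propositional temporal logic of
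$(\R,<)$. Let $\LR$ be the result of adding the classical laws of quantification
and identity to this propositional logic. By an unpublished theorem of Scott
(see \cite{ghr}), neither $\LR$ nor any other recursively axiomatised system
captures validity in standard first-order models over $\R$.

Goldblatt \cite{gold} showed that, for a countable signature, $\LR$ is
nevertheless strongly complete for the \emph{admissible} models over $\R$. In
these models, which come from \cite{gm,qpi}, only certain sets of times count as
propositions, and a universal statement denotes the weakest proposition that
entails all its instances. His proof has two layers. The first, imported from
\cite[\S\S4.3--4.5]{ghr}, is the strong completeness of first-order temporal
logic over $\Q$. It provides a model in which existential statements have
witnesses at every rational time. The second layer attaches a limiting theory to
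each irrational and checks, for rational and irrational times in turn, that the
enlarged structure behaves correctly.

Here we prove the same theorem without passing through a model over $\Q$. We use
the ordinary canonical frame of propositional temporal logic, and ask for
quantifier witnesses at just one of its points. Call a point of this frame a
\emph{marker} if it is irreflexive and is singled out by a sentence. The
Dedekind axiom shows that a sentence $\tF\ph$ (`$\ph$ will be true') can change
from true to false only at a marker. We place the countably many markers on the
real line so that each has a marker-free interval on either side. Then we choose
for each real number a point that has the same position relative to the markers.
These choices are independent of one another. They succeed because a witness for
$\tF\ph$ can always be found at the marker where $\tF\ph$ becomes false, or in
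the free interval just before it, or, if there is no such marker, beyond all the
markers.

Several of the ingredients have a history. In the propositional case, suitable
assignments of maximally consistent sets to the reals are well known. They are
obtained by building an assignment on $\Q$ in stages and then filling the gaps
\cite{burg,ghr,jvv}. Closer to our method is the cluster analysis of Segerberg
\cite{seg}, which turns the irreflexive points of a finite filtration into single
reals and the clusters between them into densely filled intervals (see also
\cite{ltc} and \cite[Proposition~4]{hr}). That method satisfies one formula at a
time. To handle a whole theory, whose markers may be densely ordered, we use the
classical series for a monotone function with prescribed jumps. The compactness
step in Lemma~\ref{temporal} is a variant of the usual argument for the
existence of maximal points in descriptive frames (compare
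\cite[Lemma~5.1]{kwz}). The insight that admissible models do not need witnesses
at every point is from \cite{gm,qpi}, and our final passage from maximal sets to
a model follows \cite{gold}. Our contribution is the direct construction in
Lemmas~\ref{cut}--\ref{temporal}, and its use in place of both layers of the
earlier proof.

Sections 2 and 3 recall the logic and its semantics, and include proofs of the
textbook facts that we need. Section 4 proves the theorem. The separate results
of \cite{gold} on integer and scattered time are not considered here.

\section{Logics}

Let $\Var$ be a denumerable set of variables and $\cL$ a countable signature of
constants, function symbols and predicate symbols. Formulas are built from the
atomic formulas $P\tau_1\cdots\tau_n$ and $\tau_1\id\tau_2$, where the $\tau_i$
are terms, by means of $\neg$, $\land$, $\forall x$, and the modalities $\tG$
(always in the future) and $\tH$ (always in the past). We write $\tF$ for
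$\neg\tG\neg$, $\tP$ for $\neg\tH\neg$, and $\Box\ph$ for
$\tH\ph\land\ph\land\tG\ph$. The \emph{mirror image} of a formula or statement
interchanges past and future.

As in \cite{gold}, the rules of $\LR$ are Modus Ponens and the three
generalisation rules leading from $\ph$ to $\tG\ph$, $\tH\ph$ and
$\forall x\ph$. Its axioms are the instances of tautologies, the schemes

\medskip
\begin{tabular}{l@{\qquad}l}
$\forall x\ph\to\ph(\tau/x)$, \ for $\tau$ free for $x$ in $\ph$
  & \emph{Instantiation}\\
$\forall x(\ph\to\psi)\to(\forall x\ph\to\forall x\psi)$
  & \emph{Distribution}\\
$\ph\to\forall x\ph$, \ for $x$ not free in $\ph$
  & \emph{Vacuous Quantification}\\
$\tau\id\tau$
  & \emph{Self Identity}\\
$\tau\id\tau'\to(\ph\to\ph')$
  & \emph{Substitution of Identicals}\\
$\tau\id\tau'\to\Box(\tau\id\tau')$
  & \emph{Rigid Identity}
\end{tabular}

\medskip\noindent
(in the fifth of which $\ph$ is atomic and $\ph'$ has $\tau'$ in place of some
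occurrences of $\tau$), the schemes

\medskip
\begin{tabular}{l@{\qquad}l}
$\tG(\ph\to\psi)\to(\tG\ph\to\tG\psi)$ & \emph{normality}\\
$\ph\to\tG\tP\ph$ & \emph{converse}\\
$\tG\ph\to\tG\tG\ph$ & \emph{transitivity}\\
$\tF\ph\land\tF\psi\to
 \tF(\ph\land\psi)\lor\tF(\ph\land\tF\psi)\lor\tF(\tF\ph\land\psi)$
  & \emph{linearity}\\
$\tG\ph\to\tF\ph$ & \emph{endlessness}\\
$\tG\tG\ph\to\tG\ph$ & \emph{density}
\end{tabular}

\medskip\noindent
together with their mirror images, and the \emph{Dedekind axiom}
\begin{equation}\label{ded}
\Box(\tG\ph\to\tP\tG\ph)\to(\tG\ph\to\tH\ph).
\end{equation}
We write $\vdash\ph$ when $\ph$ is a theorem of $\LR$. Density will be used in
its dual form $\vdash\tF\ph\to\tF\tF\ph$.

Recall how the Barcan formulas are derived \cite[p.~147]{prior}. From
$\vdash\forall x\tG\ph\to\tG\ph$ and $\vdash\tP\tG\ph\to\ph$ we get
$\vdash\tP\forall x\tG\ph\to\ph$, hence
$\vdash\tP\forall x\tG\ph\to\forall x\ph$. Applying $\tG$ and the converse axiom
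gives $\vdash\forall x\tG\ph\to\tG\forall x\ph$. The same holds for $\tH$, and so
for $\Box$. With Distribution and Vacuous Quantification this yields
\begin{equation}\label{barcan}
\vdash\forall x\Box(\psi\to\chi)\to\Box(\psi\to\forall x\chi)
\qquad\text{if $x$ is not free in $\psi$.}
\end{equation}

A set of formulas is \emph{consistent} if no conjunction $\delta$ of finitely
many of its members has $\vdash\neg\delta$. Let $\Lp$ be $\cL$ with denumerably
many new constants. From now on, \emph{sentences} and \emph{closed terms} are
those of $\Lp$, and a \emph{maximal set} is a maximally consistent set of
sentences. By Lindenbaum's lemma each consistent set of sentences extends to a
maximal set. A \emph{substitution} is a map $\sigma$ from $\Var$ to the closed
terms. It turns a formula $\ph$ into a sentence $\ph^\sigma$ by acting on the
free variables.

The first of our two standard lemmas is Henkin's \cite{henkin}.

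\begin{lemma}\label{henkin}
If $\Delta$ is a consistent set of $\cL$-formulas, then there are a substitution
$\sigma_0$ and a maximal set $\Gamma\supseteq\{\ph^{\sigma_0}:\ph\in\Delta\}$
such that, for each sentence $\forall x\chi$,
\begin{equation}\label{witness}
\text{if $\chi(\tau/x)\in\Gamma$ for all closed terms $\tau$, then
$\forall x\chi\in\Gamma$.}
\end{equation}
\end{lemma}

\begin{proof}
A derivation remains correct when a constant is replaced throughout by a
variable not occurring in it. So $\Delta$ is still consistent over $\Lp$. Also,
if $\vdash\ph(c/x)$ and the constant $c$ is not in $\ph$, then $\vdash\ph$:
replace $c$ by such a variable, generalise, and instantiate to $x$.

Divide the new constants into two infinite sets, and let $\sigma_0$ map $\Var$
injectively into the first. By the above, $\{\ph^{\sigma_0}:\ph\in\Delta\}$ is
consistent. For each sentence $\forall x\chi$ in turn, add
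$\chi(c/x)\to\forall x\chi$, where $c$ is from the second set and occurs neither
in $\chi$ nor in an earlier addition. Consistency is preserved. For if a
conjunction $\delta$ of earlier sentences refutes the new one, then
$\vdash\delta\to\neg\forall x\chi$ and $\vdash\delta\to\chi(c/x)$. The latter
gives $\vdash\delta\to\chi$, hence $\vdash\delta\to\forall x\chi$, so
$\vdash\neg\delta$. Take $\Gamma$ to be a maximal extension of the resulting set.
\end{proof}

The second lemma describes the canonical frame (see \cite[Chapter~4]{brv}).
Quantifiers play no part in it. For maximal sets $u,v$, put $u\prec v$ iff
$\{\ph:\tG\ph\in u\}\sub v$. By the converse axioms this is equivalent to
$\{\ph:\tH\ph\in v\}\sub u$. We then call $v$ a \emph{successor} of $u$, and $u$
a \emph{predecessor} of $v$. Note that $u\prec u$ is possible.

\begin{lemma}\label{canon}
Let $\Gamma$ be a maximal set, and let $W$ consist of $\Gamma$, its successors
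and its predecessors.
\begin{enumerate}[\rm(a)]
\item
$\prec$ is transitive, and any distinct $u,v\in W$ have $u\prec v$ or
$v\prec u$.
\item
For $u\in W$, $\tF\ph\in u$ iff $\ph$ belongs to a successor of $u$ in $W$, and
$\tP\ph\in u$ iff $\ph$ belongs to a predecessor of $u$ in $W$. The dual clauses
hold for $\tG$ and $\tH$.
\item
Each member of $W$ has a successor and a predecessor in $W$.
\item
{\rm(Compactness)} A set $\Sigma$ of sentences is included in a member of $W$ if
each of its finite subsets is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The transitivity axiom makes $\prec$ transitive. Suppose $u$ and $v$ are
distinct, unrelated by $\prec$, and have a common predecessor. Choose
$\alpha\in u-v$, $\tG\beta\in u$ with $\beta\notin v$, and $\tG\gamma\in v$ with
$\gamma\notin u$. Then $\ph=\alpha\land\tG\beta\land\neg\gamma$ is in $u$ and
$\psi=\neg\alpha\land\neg\beta\land\tG\gamma$ is in $v$, so the predecessor
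contains $\tF\ph\land\tF\psi$. This contradicts the linearity axiom, as each of
$\ph\land\psi$, $\ph\land\tF\psi$ and $\tF\ph\land\psi$ is inconsistent. A common
successor is excluded in the same way. Therefore `$u=v$ or $u\prec v$ or
$v\prec u$' is an equivalence relation, and $W$ is the class of $\Gamma$. In
particular $W$ is closed under successors and predecessors.

(b) If $\tF\ph\in u$, then $\{\ph\}\cup\{\psi:\tG\psi\in u\}$ is consistent,
since otherwise normality would put $\tG\neg\ph$ in $u$. Any maximal extension of
it is a successor containing $\ph$. The reverse implication is immediate, and
the case of $\tP$ is the mirror image.

(c) follows from (b) and endlessness.

(d) A maximal set lies in $W$ iff it includes one of $\Gamma$,
$\{\ph:\tG\ph\in\Gamma\}$ and $\{\ph:\tH\ph\in\Gamma\}$. If no member of $W$
includes $\Sigma$, then $\Sigma$ is inconsistent with each of these three sets,
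and hence so is some finite subset of $\Sigma$.
\end{proof}

\section{Admissible Models}

We need the semantics of \cite[\S3]{gold} only for the time flow $(\R,<)$. For
$X\sub\R$ let
\[
[<]X=\{r\in\R:(r,\infty)\sub X\},\qquad
[>]X=\{r\in\R:(-\infty,r)\sub X\}.
\]
A \emph{premodel} $\M=(\R,<,\Prop,U,\abm{-})$ has a universe $U$ and a non-empty
family $\Prop$ of subsets of $\R$, the \emph{admissible propositions}, which is
closed under $[<]$, $[>]$ and the Boolean operations. It interprets a constant
$c$ by an element $\abm{c}\in U$, an $n$-ary function symbol $g$ by a map
$\abm{g}:U^n\to U$, and an $n$-ary predicate symbol $P$ by a map
$\abm{P}:U^n\to\wp\R$.

An assignment $f:\Var\to U$ gives each term a value $\abm{\tau}f\in U$ as in
classical logic. Let $f[a/x]$ be $f$ with its value at $x$ changed to $a$. The
\emph{truth set} $\abm{\ph}f\sub\R$ is defined by
\begin{align*}
\abm{P\tau_1\cdots\tau_n}f&=\abm{P}(\abm{\tau_1}f,\dots,\abm{\tau_n}f),\\
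\abm{\tau_1\id\tau_2}f&=\R\ \text{ if }\abm{\tau_1}f=\abm{\tau_2}f,
   \ \text{ and $\emptyset$ otherwise},\\
\abm{\forall x\ph}f&=\bscap\nolimits_{a\in U}\abm{\ph}f[a/x],
\end{align*}
with $\neg$, $\land$, $\tG$, $\tH$ interpreted by complement, intersection,
$[<]$, $[>]$ respectively. Here
\[
\bscap\nolimits_{a\in U}X_a=
\bigcup\{Y\in\Prop: Y\sub X_a\text{ for all }a\in U\}.
\]
The premodel is an \emph{admissible model} if all the truth sets $\abm{\ph}f$
belong to $\Prop$. A set $\Delta$ of formulas is \emph{satisfiable} in $\M$ if
there are $r$ and $f$ with $r\in\abm{\ph}f$ for all $\ph\in\Delta$.

\section{Strong completeness over the reals}

\begin{theorem}[Goldblatt \cite{gold}]\label{main}
For a countable signature $\cL$, every $\LR$-consistent set $\Delta$ of
$\cL$-formulas is satisfiable in an admissible $\cL$-model over $(\R,<)$.
\end{theorem}

Given $\Delta$, take $\sigma_0$ and $\Gamma$ from Lemma~\ref{henkin}, and $W$
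from Lemma~\ref{canon}. We will choose a member $\Gamma_r$ of $W$ for each real
$r$, and read off a model from these sets.

A \emph{marker} is a point $m\in W$ such that $m\not\prec m$ and some sentence
$\nu_m$ belongs to $m$ and to no other member of $W$. There are only countably
many markers, and there may be none. For $u\in W$ and a marker $m$, put
\[
\eps(u,m)=
\begin{cases}
-1&\text{if }u\prec m,\\
\phantom{-}0&\text{if }u=m,\\
\phantom{-}1&\text{if }m\prec u.
\end{cases}
\]
By Lemma~\ref{canon}(a), exactly one case applies. The three cases say that $u$
contains $\tF\nu_m$, $\nu_m$ and $\tP\nu_m$ respectively. So compactness can be
applied to conditions on the position of $u$ relative to markers.

\begin{lemma}\label{cut}
Let $\ph$ belong to some member of $W$. Then either $\tF\ph$ belongs to all
members of $W$, or there is a marker $m$ with
$\{u\in W:\tF\ph\in u\}=\{u\in W:u\prec m\}$. The mirror image also holds.
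\end{lemma}

\begin{proof}
First let $\theta$ be any sentence for which $X=\{u\in W:\theta\in u\}$ is
non-empty, different from $W$, and closed under successors. A point of $X$
contains $\tG\theta$. It does not contain $\tH\theta$, since the points outside
$X$ precede it. So by the Dedekind axiom \eqref{ded}, some $m\in W$ contains
\[
\nu=\tG\theta\land\neg\tP\tG\theta.
\]
If $u\prec v$ and $\nu\in u$, then $\tP\tG\theta\in v$, so $\nu\notin v$. Hence
$m\not\prec m$ and no other point of $W$ contains $\nu$. Thus $m$ is a marker.
All its successors are in $X$. None of its predecessors contains $\tG\theta$, so
none is in $X$.

Now $\{u\in W:\tF\ph\in u\}$ is non-empty by Lemma~\ref{canon}(c), and is closed
under predecessors. If it is not $W$, take $\theta=\neg\tF\ph$. We get a marker
$m$ such that $\tF\ph$ belongs to all its predecessors and to none of its
successors. Then $\tF\tF\ph\notin m$, so $\tF\ph\notin m$ by density, as
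required. For the mirror image take $\theta=\tP\ph$ and use the mirror image of
density.
\end{proof}

Give each marker $m$ a weight $w_m>0$, with $\sum_m w_m\le 1$, and define the
\emph{time} of $u\in W$ to be
\[
t(u)=\sum_m w_m\,\eps(u,m)\ \in[-1,1].
\]
If $u\prec v$, then $\eps(u,n)\le\eps(v,n)$ for every marker $n$, by
transitivity. Comparing the sums term by term, and noting that $\eps(m,m)=0$, we
see that for each marker $m$,
\begin{equation}\label{gap}
u\prec m\ \text{ implies }\ t(u)\le t(m)-w_m,\qquad
m\prec u\ \text{ implies }\ t(u)\ge t(m)+w_m.
\end{equation}
Say that $u\in W$ \emph{fits} the real number $r$ if
\[
\eps(u,m)=\sgn\big(r-t(m)\big)\quad\text{for every marker }m.
\]
By \eqref{gap}, each $u$ fits $t(u)$. If $m$ is a marker, then no point other
than $m$ fits $t(m)$.

\begin{lemma}\label{fit}
For each real $r$, some member of $W$ fits $r$.
\end{lemma}

\begin{proof}
We may assume that $r$ is not the time of a marker. By compactness it is enough
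to meet the condition for finitely many markers. By \eqref{gap}, $\prec$ orders
these according to their times. Let $m$ be the last of them with $t(m)<r$, and
$n$ the first with $r<t(n)$. Any $u$ with $m\prec u\prec n$ will do. Such a $u$
exists because $\tF\nu_n\in m$, and so $\tF\tF\nu_n\in m$ by density. If $m$ or
$n$ does not exist, omit the corresponding requirement and use
Lemma~\ref{canon}(c).
\end{proof}

Take pairwise disjoint dense sets $D_\ph\sub\R$, one for each sentence $\ph$. For
example, use $\Q+k\sqrt2$ for the $k$th sentence. Put $r_0=t(\Gamma)$ and
$\Gamma_{r_0}=\Gamma$. For every other real $r$,
\begin{quote}
choose a point $\Gamma_r\in W$ that fits $r$, and if $r\in D_\ph$, choose one
containing $\ph$ if that is possible.
\end{quote}

\begin{lemma}\label{temporal}
For each sentence $\ph$ and real $r$, \ $\tF\ph\in\Gamma_r$ iff $\ph\in\Gamma_s$
for some $s>r$. Likewise $\tP\ph\in\Gamma_r$ iff $\ph\in\Gamma_s$ for some $s<r$.
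\end{lemma}

\begin{proof}
We treat $\tF$, the argument for $\tP$ being its mirror image. If $\ph$ belongs
to no member of $W$, both sides are false. Otherwise Lemma~\ref{cut} applies. Let
$(a,b)$ be the interval $(1,\infty)$ if $\tF\ph$ belongs to all members of $W$,
and the interval $(t(m)-w_m,\,t(m))$ if the lemma gives a marker $m$. In both
cases, by \eqref{gap} and the bound $t(u)\le1$, each $u\in W$ has
\begin{equation}\label{sides}
t(u)\le a\ \text{ if }\tF\ph\in u,\qquad
t(u)\ge b\ \text{ if }\tF\ph\notin u.
\end{equation}
Also $\tF\ph\in\Gamma_r$ iff $r<b$, because $\Gamma_r$ fits $r$. So it suffices
to show that $S=\{s\in\R:\ph\in\Gamma_s\}$ has supremum $b$.

Suppose $b=t(m)$. As $\tF\ph\notin m$, no successor of $m$ contains $\ph$, so $S$
has no member greater than $b$. If $\ph\in m$ we are done, since $\Gamma_b=m$. If
$\ph\notin m$, then every point of $W$ containing $\ph$ precedes $m$, and so
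contains $\tF\ph$.

Thus, whether or not $b$ is finite, it remains to prove $\sup S\ge b$ when every
point of $W$ containing $\ph$ contains $\tF\ph$. Let $N$ be the set of markers
that contain $\tF\ph$. Any finitely many members of $N$ have a common successor
containing $\ph$, since the last of them has such a successor. By compactness,
some $u\in W$ contains $\ph$ and has $n\prec u$ for all $n\in N$. This $u$
contains $\tF\ph$, as do its predecessors, so $u\prec n$ for every marker
$n\notin N$. By \eqref{sides}, the markers in $N$ have times at most $a$ and the
others have times at least $b$. Hence $u$ fits \emph{every} real in $(a,b)$. So
$S$ contains all points of $D_\ph\cap(a,b)$, except perhaps $r_0$, and
$\sup S\ge b$.
\end{proof}

We can now define the model. For a sentence $\ph$ let
$\tr{\ph}=\{r\in\R:\ph\in\Gamma_r\}$, and let $\Prop$ be the family of all these
sets. Maximality of the $\Gamma_r$ and Lemma~\ref{temporal} give
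\begin{equation}\label{hom}
\tr{\neg\ph}=\R-\tr{\ph},\quad
\tr{\ph\land\psi}=\tr{\ph}\cap\tr{\psi},\quad
\tr{\tG\ph}=[<]\tr{\ph},\quad
\tr{\tH\ph}=[>]\tr{\ph}.
\end{equation}
So $\Prop$ has the required closure properties, and for each $r$,
\begin{equation}\label{box}
\Box\ph\in\Gamma_r\quad\text{iff}\quad\tr{\ph}=\R.
\end{equation}

For closed terms, put $\tau\sim\tau'$ iff $(\tau\id\tau')\in\Gamma$. By Self
Identity and Substitution of Identicals, $\sim$ is an equivalence relation
compatible with the function symbols. By Rigid Identity and \eqref{box},
$\tr{\tau\id\tau'}$ is $\R$ whenever it is non-empty. As $\Gamma=\Gamma_{r_0}$,
it is therefore $\R$ if $\tau\sim\tau'$, and $\emptyset$ otherwise. Let $U$ be
the set of $\sim$-classes $[\tau]$, and define an $\Lp$-premodel
$\M=(\R,<,\Prop,U,\abm{-})$ by
\[
\abm{c}=[c],\quad
\abm{g}([\tau_1],\dots,[\tau_n])=[g\tau_1\cdots\tau_n],\quad
\abm{P}([\tau_1],\dots,[\tau_n])=\tr{P\tau_1\cdots\tau_n}.
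\]
The last clause is independent of representatives, by Substitution of Identicals
in each $\Gamma_r$. A substitution $\sigma$ determines the assignment
$f_\sigma:x\mapsto[\sigma x]$, and every assignment arises in this way.

\begin{lemma}\label{truth}
$\abm{\ph}f_\sigma=\tr{\ph^\sigma}$ for every $\Lp$-formula $\ph$ and
substitution $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $\ph$, for all $\sigma$ at once. Each term has
$\abm{\tau}f_\sigma=[\tau^\sigma]$, which gives the atomic cases. The cases of
$\neg$, $\land$, $\tG$ and $\tH$ follow from \eqref{hom}.

For the quantifier, write $(\forall x\ph)^\sigma$ as $\forall x\chi$. The
induction hypothesis, applied to $\sigma$ with its value at $x$ changed to a
closed term $\tau$, gives $\abm{\ph}f_\sigma[[\tau]/x]=\tr{\chi(\tau/x)}$. So we
must show that
\[
\tr{\forall x\chi}=\bscap\nolimits_{\tau}\tr{\chi(\tau/x)},
\]
where $\tau$ ranges over the closed terms. The left side is in $\Prop$, and by
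Instantiation is included in each $\tr{\chi(\tau/x)}$. Hence it is included in
the right side. For the reverse inclusion, let $\psi$ be a sentence with
$\tr{\psi}\sub\tr{\chi(\tau/x)}$ for all $\tau$. By \eqref{box} at $r_0$, each
$\Box(\psi\to\chi(\tau/x))$ is in $\Gamma$. Then
$\forall x\Box(\psi\to\chi)\in\Gamma$ by \eqref{witness}, so
$\Box(\psi\to\forall x\chi)\in\Gamma$ by \eqref{barcan}. Using \eqref{box} again,
$\tr{\psi}\sub\tr{\forall x\chi}$.
\end{proof}

By Lemma~\ref{truth} every truth set lies in $\Prop$, so $\M$ is an admissible
model. Each $\ph\in\Delta$ has $\ph^{\sigma_0}\in\Gamma=\Gamma_{r_0}$, and hence
$r_0\in\abm{\ph}f_{\sigma_0}$. Forgetting the interpretations of the new
constants leaves an admissible $\cL$-model in which $\Delta$ is satisfied. This
proves Theorem~\ref{main}.\hfill$\square$

\medskip
The temporal and first-order parts of the proof meet only in the final step.
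Lemmas~\ref{cut}--\ref{temporal} use nothing about the language beyond its
countability and its propositional structure. The witness property
\eqref{witness} and the Barcan formulas are used once, in Lemma~\ref{truth}, and
only at the time $r_0$. This is why no first-order completeness theorem for
rational time is needed.

\end{document}
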